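\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fv}{\mathfrak v}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The Sally module of integrally closed ideals]
{A short proof of the structure theorem for the Sally module of integrally closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an integrally closed $\m$-primary ideal of a Cohen--Macaulay local ring $(A,\m)$, with minimal reduction $Q$. Ozeki and Rossi described the Sally module and the associated graded ring of $I$ when $\e_1(I)=\e_0(I)-\ell_A(A/I)+\ell_A(I^2/QI)+1$. We give a short proof of their theorem, with no induction on the dimension, no superficial elements, no bound on $\e_2(I)$ and no local cohomology. The proof also shows that the central equality $I^4=QI^3$ remains true when integral closedness is weakened to $Q\cap I^2=QI$.
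\end{abstract}

\maketitle

\section{Introduction and notation}

We fix a Cohen--Macaulay local ring $(A,\m)$ of dimension $d>0$ with infinite residue field, an $\m$-primary ideal $I$, and a minimal reduction $Q=(a_1,\dots,a_d)$ of $I$. Length is denoted by $\ell_A$. For large $n$, the length $\ell_A(A/I^{n+1})$ equals
$$HP_I(n)=\sum_{i=0}^d(-1)^i\e_i(I)\binom{n+d-i}{d-i},$$
and the integers $\e_i(I)$ are the \emph{Hilbert coefficients} of $I$. Put
$$R=A[It],\qquad T=A[Qt],\qquad G=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad \p=\m T,\qquad B=T/\p .$$
Thus $B$ is a polynomial ring in $d$ variables over $A/\m$. For a graded module $M$ we write $HS_M(z)=\sum_n\ell_A(M_n)z^n$. The \emph{Hilbert series} of $I$ is $HS_I(z)=HS_G(z)=h_I(z)/(1-z)^d$, where $h_I$ is a polynomial, and $\e_i(I)$ is the coefficient of $w^i$ in $h_I(1+w)$.

The \emph{Sally module} of Vasconcelos \cite{V} is $S=IR/IT$. We are concerned with its quotient
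$$C=(I^2R/I^2T)(-1)\cong\bigoplus_{n\ge2}I^{n+1}/Q^{n-1}I^2,$$
which is the second module in the filtration of Vaz Pinto \cite{VP}. Both are finitely generated graded $T$-modules. We abbreviate
$$\lambda=\ell_A(I^2/QI).$$

For integrally closed $I$, results of Elias--Valla \cite{EV} and Guerrieri--Rossi \cite{GR} give $\e_1(I)\ge\e_0(I)-\ell_A(A/I)+\lambda$, with equality exactly when $I^3=QI^2$. Ozeki and Rossi settled the next value of $\e_1(I)$, and our aim is a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.2]{OR}}]\label{main}
For an integrally closed ideal $I$, the following are equivalent:
\begin{itemize}
\item[(1)] $\e_1(I)=\e_0(I)-\ell_A(A/I)+\lambda+1$;
\item[(2)] $\m C=0$ and $\rank_BC=1$;
\item[(3)] there are linearly independent linear forms $X_1,\dots,X_c\in B$, with $1\le c\le d$, and an isomorphism $C\cong(X_1,\dots,X_c)B(-1)$ of graded $T$-modules.
\end{itemize}
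These conditions imply $c=\ell_A(I^3/QI^2)$, $I^4=QI^3$, and the statements below, in which only indices $i\le d$ are considered.
\begin{itemize}
\item[(i)] $\depth_TC=d-c+1$ and $\depth G\ge d-c$.
\item[(ii)] If $c\ge2$, then $\depth G=d-c$.
\item[(iii)] If $c=1<d$, then $\e_2(I)=\e_1(I)-\e_0(I)+\ell_A(A/I)+1$, $\e_3(I)=1$, and $\e_i(I)=0$ for $i\ge4$. Moreover $HP_I(n)=\ell_A(A/I^{n+1})$ for $n\ge1$, and also for $n=0$ unless $c=d-1$.
\item[(iv)] If $2\le c<d$, then $\e_2(I)=\e_1(I)-\e_0(I)+\ell_A(A/I)$, $\e_i(I)=(-1)^{c+1}$ for $i=c+1,c+2$, and $\e_i(I)=0$ for the other $i\ge3$. Moreover $HP_I(n)=\ell_A(A/I^{n+1})$ for $n\ge1$, and also for $n=0$ unless $c=d-1$.
\item[(v)] If $c=d$, then $\e_2(I)=\e_1(I)-\e_0(I)+\ell_A(A/I)$ and $\e_i(I)=0$ for $i\ge3$. Moreover $HP_I(n)=\ell_A(A/I^{n+1})$ for $n\ge2$.
\item[(vi)] The numerator of $HS_I(z)$ is
$$h_I(z)=\ell_A(A/I)+\{\e_0(I)-\ell_A(A/I)-\lambda-1\}z+(\lambda+1)z^2+z(1-z)^{c+1}.$$
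\end{itemize}
\end{thm}

The statement differs from the arXiv version of \cite{OR} at one point. There, (iii) and (iv) include $n=0$ even when $c=d-1$. That case is false: one always has $HP_I(0)=\ell_A(A/I)+1$ when $c=d-1$ (see Remark \ref{zero}).

The heart of the theorem is the implication $(2)\Rightarrow(3)$. In \cite{OR}, a series of lemmas on $T/I^2T$ shows that $C$ is a shifted ideal of $B$, and Itoh's lower bound for $\e_2(I)$ determines the shift. The equality $I^4=QI^3$ is then proved by induction on $d$. That step uses a superficial element preserving integral closedness, Sally's descent, the depth estimate (i) in dimension $d-1$, and a computation with relations that excludes one remaining ideal. Masuti, Ozeki and Rossi \cite[Section 2]{MOR} later reproved the preliminary results for general filtrations.

We proceed instead by embedding $C$ in a module $E$ that is built from copies of $B$. When $C$ has rank one, unique factorization shows that its saturation in $E$ is generated by one element $y$. The preimage of this saturation in $A[t]$ is an $R$-module. This controls $Iy$, and $I^4=QI^3$ follows in one line. The module $E$ also gives the Hilbert series and the depth of $G$. Apart from textbook facts, we quote only the intersection theorem of Huneke and Itoh (Lemma \ref{HI}), which \cite{OR} uses as well. It serves only to provide the equalities $Q\cap I^2=QI$ and $Q^2\cap I^3=Q^2I$.

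Several ingredients have precedents. The closest is the recent preprint of Kumashiro \cite{K}. For rings with a coefficient field, he filters $A[t]/IT$ by the powers of $t$ to embed $S$ in a free module \cite[Proposition 2.6]{K}; Lemma \ref{layers} is the analogue for $C$. He then lets $It$ act on $S$ through a splitting and applies the Cayley--Hamilton theorem. For such rings this reproves the theorem of Goto, Nishida and Ozeki \cite{GNO} on Sally modules of rank one. It also proves Rossi's conjectured bound on reduction numbers in equicharacteristic zero, which under (1) gives $I^{\lambda+3}=QI^{\lambda+2}$. Our argument needs neither a splitting nor a coefficient field. The module $E$ is a variant of Puthenpurakal's module $\bigoplus_nA/I^{n+1}$ \cite{Pu}. For the normal filtration, Phuong \cite{Ph} and Masuti, Ozeki and Rossi \cite[Theorem 3.1]{MOR} deduce freeness in rank one from Serre's condition $(S_2)$; our saturation makes this principle available for the $I$-adic filtration. Finally, bounding a reduction number by adjoining one element is in the spirit of \cite[Proposition 2.6]{GNO}.

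Section 2 sets up the module $E$, and Section 3 proves Theorem \ref{main}. The last two sections are not needed for that proof. Section 4 draws two consequences for ideals that need not be integrally closed, and Section 5 shows that the first of them is sharp.

\section{Preliminary Steps}

In this section we assume only that $Q\cap I^2=QI$. Since $a_1,\dots,a_d$ is a regular sequence, $\e_0(I)=\ell_A(A/Q)$, and $T/QT$ is the polynomial ring over $A/Q$ in the classes of $a_1t,\dots,a_dt$ \cite[Theorem 1.1.8]{BH}. Hence $T/KT$ is a polynomial ring in $d$ variables over $A/K$ for every ideal $K\supseteq Q$.

Put $F_0=I$ and $F_n=Q^{n-1}I^2$ for $n\ge1$, and define graded $T$-modules
$$F=IT+I^2tT=\bigoplus_{n\ge0}F_nt^n,\qquad E=A[t]/F=\bigoplus_{n\ge0}A/F_n.$$
We identify $C$ with the submodule $IR/F$ of $E$, so that $E/C=\bigoplus_{n\ge0}A/I^{n+1}$. Let $E^{(j)}$ be the $T$-submodule of $E$ generated by the classes of $1,t,\dots,t^j$, and let $E^{(-1)}=0$. Then $E$ is the increasing union of the $E^{(j)}$.

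\begin{lem}\label{layers}
Let $K_0=I$, $K_1=Q+I^2$, and $K_j=Q$ for $j\ge2$. Then $E^{(j)}/E^{(j-1)}\cong(T/K_jT)(-j)$ for all $j\ge0$.
\end{lem}

\begin{proof}
The quotient is generated by the class of $t^j$. For $j\ge1$, its component of degree $n\ge j$ is
$$Q^{n-j}/(Q^{n-j+1}+Q^{n-1}I^2)=Q^{n-j}/Q^{n-j}K_j.$$
For $j=0$ the component is $Q^n/(Q^n\cap F_n)$, so we need $Q^n\cap Q^{n-1}I^2\subseteq Q^nI$ for $n\ge1$. An element of $Q^{n-1}I^2$ is a form of degree $n-1$ in $a_1,\dots,a_d$ with coefficients in $I^2$. If it lies in $Q^n$, these coefficients lie in $Q$, because $T/QT$ is a polynomial ring. They therefore lie in $Q\cap I^2=QI$.
\end{proof}

We call $f_1,\dots,f_s\in T$ \emph{regular} on a module $M$ if each $f_i$ acts injectively on $M/(f_1,\dots,f_{i-1})M$; the quotients are allowed to vanish. The snake lemma, applied to one $f_i$ at a time, gives the following familiar rule.
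\begin{itemize}
\item[$(*)$] If $0\to M'\to M\to M''\to0$ is exact, a sequence regular on $M''$ is regular on $M$ if and only if it is regular on $M'$.
\end{itemize}

\begin{prop}\label{regular}
A sequence in $T$ that is regular on $B$ is regular on $E$. In particular, every element of $T\setminus\p$ acts injectively on $E$.
\end{prop}

\begin{proof}
A composition series of $A/K_j$ gives a finite filtration of $T/K_jT$ with all factors isomorphic to $B$. By Lemma \ref{layers} and $(*)$, the sequence is regular on every $E^{(j)}$. Any relation in $E$ already holds in some $E^{(j)}$, so the sequence is regular on $E$.
\end{proof}

The next formulas are known (see \cite[Propositions 2.8 and 2.9]{OR}). Here they come directly from Lemma \ref{layers}.

\begin{prop}\label{series}
We have
\begin{align}
HS_I(z)&=\frac{\ell_A(A/I)+\{\e_0(I)-\ell_A(A/I)-\lambda\}z+\lambda z^2}{(1-z)^d}-(1-z)HS_C(z),\label{HS}\\
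\e_1(I)&=\e_0(I)-\ell_A(A/I)+\lambda+\ell_{T_\p}(C_\p).\label{e1}
\end{align}
Consequently, conditions {\rm(1)} and {\rm(2)} of Theorem \ref{main} are equivalent.
\end{prop}

\begin{proof}
Lemma \ref{layers} gives $HS_E(z)=\sum_{j\ge0}\ell_A(A/K_j)z^j/(1-z)^d$. Here $\ell_A(A/K_j)=\e_0(I)$ for $j\ge2$, and $\ell_A(A/K_1)=\e_0(I)-\lambda$ because $K_1/Q\cong I^2/QI$. Since $HS_I(z)=(1-z)HS_{E/C}(z)$, we obtain \eqref{HS}.

The module $C$ is finitely generated and killed by a power of $\m$. In a graded prime filtration of $C$, exactly $\ell_{T_\p}(C_\p)$ factors are shifts of $B$, and the others have dimension less than $d$. So $HS_C(z)=p(z)/(1-z)^d$ with $p(1)=\ell_{T_\p}(C_\p)$. Differentiating the numerator of \eqref{HS} at $z=1$ gives \eqref{e1}.

Thus (1) says that $\ell_{T_\p}(C_\p)=1$. This forces $\m C=0$, since $C$ embeds in $C_\p$ by Proposition \ref{regular}. Whenever $\m C=0$ we have $\ell_{T_\p}(C_\p)=\rank_BC$, and the equivalence follows.
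\end{proof}

\section{Proof of Theorem \ref{main}}

The main step does not require $I$ to be integrally closed.

\begin{thm}\label{key}
Suppose that $Q\cap I^2=QI$, $\m C=0$ and $\rank_BC=1$. Then $I^4=QI^3$. Moreover, there are an integer $r\in\{0,1,2\}$ and a nonzero ideal $\fa$ of $B$, generated by forms of degree $2-r$, such that
$$C\cong\fa(-r)\qquad\text{and}\qquad I^3\subseteq QI^2+Q^{2-r}.$$
\end{thm}

\begin{proof}
Let $W$ be the multiplicative set of homogeneous elements of $T\setminus\p$, and put
$$N=\{x\in A[t]\mid fx\in IR\text{ for some }f\in W\},\qquad C^*=N/F\subseteq E.$$
Note that $N$ is a graded $R$-submodule of $A[t]$, because $IR$ is one. The elements of $W$ act injectively on $E$, and each element of $C^*$ is multiplied into $C$ by one of them. Hence $\m C^*=0$, and $C^*$ is a torsion-free $B$-module of rank one containing $C$.

Choose a nonzero homogeneous $\eta\in C^*$ of least degree $r$. We have $C_2\ne0$, since $I^3=QI^2$ would give $C=0$. So $0\le r\le2$.

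\begin{claim*}
$C^*=B\eta\cong B(-r)$.
\end{claim*}

Let $\xi\in C^*$ be nonzero and homogeneous. As $C^*$ is torsion-free of rank one, $f\xi=g\eta$ for some $f,g\in W$ whose images in $B$ are coprime. The sequence $f,g$ is regular on $B$, hence on $E$ by Proposition \ref{regular}. Therefore $\eta=f\zeta$ for some homogeneous $\zeta\in E$, and $\zeta\in C^*$ by the definition of $N$. The minimality of $r$ forces $\deg f=0$. So $f$ is a unit and $\xi\in B\eta$, which proves the claim.

\smallskip
Let $yt^r$ represent $\eta$, where $y\in A$. The claim says that $N=F+Tyt^r$. Since $N$ contains both $(It)yt^r$ and $I^3t^2$, we get
$$Iy\subseteq Q^rI^2+Qy\qquad\text{and}\qquad I^3\subseteq QI^2+Q^{2-r}y.$$
By the second inclusion, $I^3=QI^2+\fb y$ with $\fb=Q^{2-r}\cap(I^3:y)$. The first inclusion then gives
$$I^4=QI^3+\fb Iy\subseteq QI^3+Q^2I^2+Q\fb y\subseteq QI^3.$$
Hence $I^4=QI^3$, so $C$ is generated in degree $2$. As a submodule of $B\eta\cong B(-r)$, it therefore has the form $\fa\eta$, with $\fa$ generated in degree $2-r$.
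\end{proof}

Integral closedness enters through the following theorem, in which a bar denotes integral closure.

\begin{lem}[{\cite[Theorem 1]{I}; see also \cite{H}}]\label{HI}
If $J$ is an ideal generated by a regular sequence in a Noetherian ring, then $J^n\cap\overline{J^{n+1}}=J^n\overline J$ for all $n\ge1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\overline Q=I$ and $I^{n+1}\subseteq\overline{Q^{n+1}}$, Lemma \ref{HI} gives
\begin{equation}\label{two}
Q\cap I^2=QI\qquad\text{and}\qquad Q^2\cap I^3=Q^2I.
\end{equation}
Proposition \ref{series} gives $(1)\Leftrightarrow(2)$, and $(3)\Rightarrow(2)$ is clear.

\smallskip
$(2)\Rightarrow(3)$. Apply Theorem \ref{key}, which also gives $I^4=QI^3$. If $r=0$, then $I^3=QI^2+(Q^2\cap I^3)=QI^2$ by \eqref{two}, contradicting $C\ne0$. If $r=1$, then $\fa$ is generated by linear forms, as required. If $r=2$, then $C\cong B(-2)\cong X_1B(-1)$ for any nonzero linear form $X_1$. So (3) holds, and its degree two part shows that $c=\ell_A(I^3/QI^2)$.

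\smallskip
(i), (ii). By the Koszul complex, $(X_1,\dots,X_c)B$ has projective dimension $c-1$ over $B$. Hence $\depth_TC=d-c+1$.

Put $F_{-1}=A$, and let $H=\bigoplus_{n\ge0}F_{n-1}/F_n$ be the kernel of the natural $T$-linear surjection $E\to E(-1)$. It is finitely generated, in degrees at most $2$. By Proposition \ref{regular} and $(*)$, the sequence $a_1t,\dots,a_dt$ is regular on $H$, so $\depth_TH\ge d$. Since $I^4=QI^3$, we have $F_n\subseteq I^{n+1}\subseteq F_{n-1}\subseteq I^n$ for all $n\ge0$. With $U=\bigoplus_{n\ge0}F_{n-1}/I^{n+1}$, these inclusions give exact sequences of graded $T$-modules
$$0\to C\to H\to U\to0,\qquad 0\to U\to G\to C(-1)\to0.$$
As $G$ is finite over $T$, we have $\depth G=\depth_TG$. The depth lemma \cite[Proposition 1.2.9]{BH} gives $\depth_TU\ge d-c$, and then $\depth G\ge d-c$. If $c\ge2$, then $\depth_TC<\depth_TH$, so the first sequence gives $\depth_TU=d-c$. This is less than $\depth_TC$, so the second gives $\depth G=d-c$.

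\smallskip
(iii)--(vi). By (3), $HS_C(z)=\{z-z(1-z)^c\}/(1-z)^d$. Substitution in \eqref{HS} gives (vi), which can be rewritten as
$$h_I(1+w)=\e_0(I)+\e_1(I)w+(\lambda+1)w^2+(-1)^{c+1}(w^{c+1}+w^{c+2}).$$
Since $\lambda+1=\e_1(I)-\e_0(I)+\ell_A(A/I)$, all the stated values of $\e_i(I)$ can be read off. Let $\varepsilon_i$ be the coefficient of $w^i$ in this polynomial. Then
$$\sum_{n\ge0}\ell_A(A/I^{n+1})z^n=\frac{h_I(z)}{(1-z)^{d+1}}=\sum_{n\ge0}HP_I(n)z^n+\sum_{i>d}(-1)^i\varepsilon_i(1-z)^{i-d-1}.$$
The last sum is $0$ if $c\le d-2$, is $-1$ if $c=d-1$, and is a polynomial of degree one if $c=d$. This proves the assertions on $HP_I(n)$.
\end{proof}

\begin{rem}\label{zero}
The last computation shows that $HP_I(0)=\ell_A(A/I)+1$ when $c=d-1$. For an instance, let $k$ be an infinite field, $A=k[[s^4,s^5,s^{11}]][[u]]$, $I=\m$ and $Q=(s^4,u)$. Here $d=2$, $\lambda=\ell_A(I^3/QI^2)=1$ and $h_I(z)=1+2z+z^3$. The Hilbert coefficients are $4,5,3$, so condition (1) holds, while $HP_I(0)=4-5+3=2$ and $\ell_A(A/I)=1$.
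\end{rem}

\section{Consequences}

The proof shows that Theorem \ref{main} holds for every $\m$-primary ideal satisfying \eqref{two}. With the first equality of \eqref{two} alone, there is still a structure theorem.

\begin{thm}\label{quadrics}
Suppose that $Q\cap I^2=QI$. The following are equivalent:
\begin{itemize}
\item[(1)] $\e_1(I)=\e_0(I)-\ell_A(A/I)+\lambda+1$;
\item[(2)] $C$ is isomorphic, as a graded $T$-module, to a nonzero ideal of $B$ generated by quadratic forms.
\end{itemize}
These conditions imply $I^4=QI^3$.
\end{thm}

\begin{proof}
Combine Proposition \ref{series} with Theorem \ref{key}, and note that $\fa(-r)\cong X^r\fa$ for any nonzero linear form $X\in B$.
\end{proof}

The same argument proves the main implication of the theorem of Goto, Nishida and Ozeki. For rings with a coefficient field, compare \cite[Corollary 5.1]{K}.

\begin{cor}[{\cite[Theorem 1.2]{GNO}}]
Let $I$ be any $\m$-primary ideal with $\e_1(I)=\e_0(I)-\ell_A(A/I)+1$. Then $I^3=QI^2$, and $S$ is isomorphic to a nonzero ideal of $B$ generated by linear forms.
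\end{cor}

\begin{proof}
Replace $F$ by $IT$, so that $IR/F=S$. Lemma \ref{layers} then holds with $K_0=I$ and $K_j=Q$ for $j\ge1$, with no condition on $Q\cap I^2$. Propositions \ref{regular} and \ref{series} follow as before, with $S$ in place of $C$ and $0$ in place of $\lambda$. Hence $\m S=0$ and $\rank_BS=1$, and in particular $S_1\ne0$.

The argument for the claim in Theorem \ref{key} now gives $N=IT+Tyt^r$ and $N/IT\cong B(-r)$, with $r\in\{0,1\}$. So $Iy\subseteq Q^{r+1}I+Qy$, and $I^2=QI+\fb y$ for an ideal $\fb\subseteq Q^{1-r}$. It follows that $I^3=QI^2+\fb Iy\subseteq QI^2$. Thus $S$ is generated in degree one, and it embeds in $B(-r)$, hence in $B$.
\end{proof}

\section{An Example}

We finish by showing that every ideal allowed by Theorem \ref{quadrics} occurs. The ring below is a special case of the one in \cite[Theorem 4.1]{K}, and is close to the examples in Section 5 of \cite{GNO} and of \cite{OR}.

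\begin{thm}\label{example}
Let $k$ be an infinite field and let $q_1,\dots,q_s$, with $s\ge1$, be nonzero quadratic forms in $d$ variables over $k$. There exist $A$, $I$ and $Q$ as in Section 1, with $A/\m=k$, such that $Q\cap I^2=QI$ and $C\cong(q_1,\dots,q_s)B$.
\end{thm}

\begin{proof}
Let $P=k[[a_1,\dots,a_d]]$ be a power series ring with maximal ideal $\n$. View the $q_i$ as elements of $P$, and let $\q\subseteq\n^2$ be the ideal they generate. Put
$$A=P[Y,V_1,\dots,V_s]/(Y^2,\ YV_i,\ V_iV_j\ (i\ne j),\ V_i^3-q_iY),$$
and write $y,v_i$ for the classes of $Y,V_i$. Give $P$, $V_i$ and $Y$ the degrees $0$, $1$ and $3$. The relations are homogeneous, and
$$A=P\oplus A_1\oplus A_2\oplus Py,\qquad A_1=\bigoplus_iPv_i,\qquad A_2=\bigoplus_iPv_i^2,$$
is $P$-free of rank $2s+2$. So $A$ is a Cohen--Macaulay local ring of dimension $d$.

Let $Q=\n A$, $\fv=(v_1,\dots,v_s)$ and $I=Q+\fv$. We have $\fv^2=A_2\oplus\q y$, $\fv^3=\q y$ and $\fv^4=0$. In particular $Q$ is a minimal reduction of $I$. From
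$$QI=\n^2\oplus\n A_1\oplus\n A_2\oplus\n^2y,\qquad I^2=\n^2\oplus\n A_1\oplus A_2\oplus\n^2y$$
we see that $Q\cap I^2=QI$. For $n\ge2$ we have $I^{n+1}=Q^{n-1}I^2+\n^{n-2}\q y$, and therefore
$$C_n\cong(\n^{n-2}\q+\n^{n+1})y/\n^{n+1}y.$$
Since $\m y=\n y$ and $B\cong\bigoplus_n\n^n/\n^{n+1}$, this identifies $C$ with $(q_1,\dots,q_s)B$.
\end{proof}

For example, take $d=2$ and $C\cong(X_1^2,X_2^2)B$. Then condition (1) of Theorem \ref{main} holds, $\ell_A(C_2)=2$ and $\ell_A(C_3)=4$. Condition (3) would force $c=2$ and $\ell_A(C_3)=3$. So the second equality in \eqref{two} cannot be omitted.

\begin{thebibliography}{GNO}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem[EV]{EV} J. Elias and G. Valla, \textit{Rigid Hilbert functions}, J. Pure Appl. Algebra \textbf{71} (1991) 19--41.

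\bibitem[GNO]{GNO} S. Goto, K. Nishida, and K. Ozeki, \textit{The structure of Sally modules of rank one}, Math. Res. Lett. \textbf{15} (2008) 881--892; arXiv:0710.1178.

\bibitem[GR]{GR} A. Guerrieri and M. E. Rossi, \textit{Hilbert coefficients of Hilbert filtrations}, J. Algebra \textbf{199} (1998) 40--61.

\bibitem[H]{H} C. Huneke, \textit{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987) 293--318.

\bibitem[I]{I} S. Itoh, \textit{Integral closures of ideals generated by regular sequences}, J. Algebra \textbf{117} (1988) 390--401.

\bibitem[K]{K} S. Kumashiro, \textit{Rossi's conjecture and the ubiquity of Sally modules}, preprint (2026), arXiv:2612.34256.

\bibitem[MOR]{MOR} S. K. Masuti, K. Ozeki, and M. E. Rossi, \textit{A filtration of the Sally module and the first normal Hilbert coefficient}, arXiv:1711.06868.

\bibitem[OR]{OR} K. Ozeki and M. E. Rossi, \textit{The structure of the Sally module of integrally closed ideals}, arXiv:1510.08292.

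\bibitem[Ph]{Ph} T. T. Phuong, \textit{Normal Sally modules of rank one}, arXiv:1506.05210.

\bibitem[Pu]{Pu} T. J. Puthenpurakal, \textit{Ratliff--Rush filtration, regularity and depth of higher associated graded modules, Part I}, J. Pure Appl. Algebra \textbf{208} (2007) 159--176.

\bibitem[V]{V} W. V. Vasconcelos, \textit{Hilbert functions, analytic spread, and Koszul homology}, in Contemp. Math. \textbf{159}, Amer. Math. Soc., 1994.

\bibitem[VP]{VP} M. Vaz Pinto, \textit{Hilbert functions and Sally modules}, J. Algebra \textbf{192} (1997) 504--523.

\end{thebibliography}

\end{document}
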